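\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rFs}[5]{\,_{#1}F_{#2}\left(\genfrac{.}{.}{0pt}{}{#3}{#4};#5\right)}

\title[The matrix-valued Chebyshev weight]
{The LDU-decomposition of the matrix-valued Chebyshev weight by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koelink, van Pruijssen and Rom\'an showed that the weight of the matrix-valued
Chebyshev polynomials has an LDU-decomposition whose triangular factor consists of
Gegenbauer polynomials. We give a short elementary proof. After rescaling by binomial
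coefficients, both sides of the decomposition satisfy the same first-order recursion
along the antidiagonals. For one side this can be read off from the definition, and for
the other it is a telescoping sum. We also give a short proof of their formula for the
orthogonal polynomials in terms of Racah and Gegenbauer polynomials, without using
matrix-valued differential operators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The theory of matrix-valued orthogonal polynomials goes back to Krein, see \cite{DPS}
for a survey, and many of its explicit examples come from spherical functions on compact
symmetric pairs. For the pair $(\SU(2)\times\SU(2),\mathrm{diag})$ one obtains analogues,
of arbitrary size, of the Chebyshev polynomials
$U_n(\cos\theta)=\sin((n+1)\theta)/\sin\theta$. They were introduced and studied by
Koelink, van Pruijssen and Rom\'an \cite{KPR1}, \cite{KPR2}.

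We start from the explicit form of their weight. Let $\N=\{0,1,2,\dots\}$, fix
$\ell\in\frac12\N$, and put
\[
N=2\ell,\qquad M=N+1.
\]
Matrices have size $M$, with rows and columns labelled by $0,\dots,N$. The weight on
$[-1,1]$ is $W(x)=\sqrt{1-x^2}\,V(x)$, where $V$ is the symmetric matrix given for
$m\le n$ by
\begin{equation}\label{eq:defW}
\begin{split}
V(x)_{n,m}&=\sum_{t=0}^m\alpha_t(m,n)\,U_{n+m-2t}(x),\\
\alpha_t(m,n)&=\frac{N+1}{n+1}\,\frac{(N-m)!\,m!}{N!}\,
(-1)^{m-t}\frac{(n-N)_{m-t}}{(n+2)_{m-t}}\,\frac{(N+2-t)_t}{t!},
\end{split}
\end{equation}
and $(a)_r=a(a+1)\cdots(a+r-1)$. The monic orthogonal polynomial $P_n$ is the
matrix-valued polynomial with leading term $x^nI$ such that
$\int_{-1}^1x^sP_n(x)W(x)\,dx=0$ for $0\le s<n$. We give new proofs, for all $\ell$, of
the following results of \cite{KPR2}:
\begin{enumerate}[(a)]
\item the decomposition $V=LTL^t$ of \cite[Thm.~2.1]{KPR2}, which is our main concern,
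see Theorem \ref{thm:LDU};
\item the formula of \cite[Thm.~6.2]{KPR2} for the entries of $P_nL$, together with the
three-term recurrence relation, see Theorem \ref{thm:Racah} and Corollary \ref{cor:rec}.
\end{enumerate}

The proof of (a) in \cite[App.~A]{KPR2} first evaluates an integral of three polynomials
as a Racah polynomial. This takes the linearisation and connection formulas for
Gegenbauer polynomials and Whipple's ${}_7F_6$- and ${}_4F_3$-transformations. The result
is inverted using Racah orthogonality, and the remaining double sum is evaluated by the
Rogers--Dougall and Pfaff--Saalsch\"utz formulas. Koelink, de los R\'ios and Rom\'an
\cite[App.~A]{KRR} extended that argument to a one-parameter family of weights, and a
$q$-analogue of (a) is given in \cite{AKR}. For integer $\ell$, Pacharoni, Tirao and
Zurri\'an \cite{PTZ} obtain the weight in factorised form from the spherical functions of
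$(\SO(4),\SO(3))$, by decoupling a system of differential equations with Hahn
polynomials. A different factorisation, involving Krawtchouk polynomials, is due to
van Pruijssen and Rom\'an \cite{PR}.

Our proof of (a) uses only trigonometric identities, Leibniz's rule and one telescoping
sum. It rests on the observation that, up to a normalisation of rows and columns,
$\alpha_t(m,n)$ is a product of two binomial coefficients. This makes the weight a
B\'ezout matrix, a fact we have not seen recorded. The telescoping is then of the
classical Christoffel--Darboux type, see Remark \ref{rem:Bezout}.

The proof of (b) in \cite{KPR2} needs two commuting matrix-valued differential
operators, and a recurrence relation computed beforehand from matrix-valued
hypergeometric series. We deduce (b) from (a), two contiguous relations and a symmetry of
the weight. The differential operators themselves, and the deformed weights of
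\cite{KRR} and \cite{AKR}, are not considered here.

Section \ref{sec:LDU} contains the complete proof of (a). Section \ref{sec:Racah} deals
with (b), and the identities for Racah polynomials needed there are proved in Appendix
\ref{app:contiguous}. No result of the papers discussed above is used in the proofs.

\section{LDU-decomposition by telescoping}\label{sec:LDU}

The Gegenbauer polynomials with positive integer parameter are multiples of the
derivatives of the Chebyshev polynomials, see \cite[\S4.7]{Szego}:
\begin{equation}\label{eq:Gegenbauer}
\frac{d^kU_m}{dx^k}(x)=2^k\,k!\,C^{(k+1)}_{m-k}(x),\qquad k,m\in\N,
\end{equation}
where $C^{(k+1)}_{r}=0$ for $r<0$. In this section \eqref{eq:Gegenbauer} may be taken as
their definition.

\begin{thm}[{\cite[Thm.~2.1]{KPR2}}]\label{thm:LDU}
Define the unipotent lower triangular matrix $L$ and the diagonal matrix $T$ by
\begin{gather}
L(x)_{m,k}=\frac{m!\,(2k+1)!}{(m+k+1)!\,k!}\,C^{(k+1)}_{m-k}(x),\label{eq:defL}\\
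T(x)_{k,k}=c_k\,(1-x^2)^k,\qquad
c_k=\frac{4^k(k!)^4(2k+1)}{((2k+1)!)^2}\,\frac{(N+k+1)!\,(N-k)!}{(N!)^2}.\notag
\end{gather}
Then $W(x)=\sqrt{1-x^2}\,L(x)T(x)L(x)^t$ for all $x\in[-1,1]$.
\end{thm}

In particular, $W(x)$ is positive definite for $-1<x<1$, so that the $P_n$ exist and are
unique, and $\det W(x)=(1-x^2)^{M^2/2}\prod_{k=0}^Nc_k$.

Put $b_r=\binom Mr$, with $b_r=0$ unless $0\le r\le M$. For a matrix $X$ write
\[
\widehat X_{n,m}=\binom Nn\binom Nm X_{n,m},
\qquad\text{and}\qquad \widehat X_{n,m}=0\quad\text{if } n=M \text{ or } m=-1.
\]

\begin{prop}\label{prop:recursion}
Both $X=V$ and $X=LTL^t$ satisfy
\begin{equation}\label{eq:recursion}
\widehat X_{n-1,m}-\widehat X_{n,m-1}=b_n\,b_m\,U_{n-m-1},\qquad 0\le m<n\le M.
\end{equation}
\end{prop}

By induction on $m$, the recursion \eqref{eq:recursion} determines all entries of $X$ on
and below the diagonal. Both matrices are symmetric, so Proposition \ref{prop:recursion}
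implies Theorem \ref{thm:LDU}.

For the proof we need one relation between derivatives of Chebyshev polynomials. Let
$\tau_n(\cos\theta)=\cos n\theta$ and $U_{-1}=0$, and define for $n,k\in\N$
\[
g_{n,k}=\frac1{(n+k)!}\,\frac{d^kU_{n-1}}{dx^k},\qquad g_{n,-1}=\frac{\tau_n}{n!}.
\]
Note that $g_{n,k}=0$ for $k\ge n$.

\begin{lem}\label{lem:ladder}
For $n,k\in\N$ we have
\[
(2k+1)\bigl((M-n)\,g_{n+1,k}+x\,g_{n,k}\bigr)
=(M-k)\,g_{n,k-1}+(M+k+1)(1-x^2)\,g_{n,k+1}.
\]
\end{lem}

\begin{proof}
Substituting $x=\cos\theta$ shows that
\[
U_n=xU_{n-1}+\tau_n,\qquad (1-x^2)U_{n-1}'=xU_{n-1}-n\tau_n,\qquad \tau_n'=nU_{n-1}.
\]
Differentiate the first two identities $k$ times, using the third, and divide by
$(n+k)!$. This gives
\begin{align*}
(n+k+1)\,g_{n+1,k}&=x\,g_{n,k}+g_{n,k-1},\\
(n+k+1)(1-x^2)\,g_{n,k+1}&=(2k+1)\,x\,g_{n,k}-(n-k)\,g_{n,k-1}.
\end{align*}
Hence, after multiplication by $n+k+1$, both sides of the asserted identity equal
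\[
(2k+1)\bigl((M+k+1)\,x\,g_{n,k}+(M-n)\,g_{n,k-1}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:recursion}]
First let $X=V$. Since $b_{r+1}/b_r=(M-r)/(r+1)$ for $0\le r\le M$, the factors in
\eqref{eq:defW} are
\[
\frac{N+1}{n+1}=\frac{b_{n+1}}{\binom Nn},\qquad
(-1)^{m-t}\frac{(n-N)_{m-t}}{(n+2)_{m-t}}=\frac{b_{n+m+1-t}}{b_{n+1}},\qquad
\frac{(N+2-t)_t}{t!}=b_t
\]
and $1/\binom Nm$. Therefore
\begin{equation}\label{eq:Vhat}
\widehat V_{n,m}=\sum_{t=0}^m b_t\,b_{n+m+1-t}\,U_{n+m-2t},\qquad m\le n.
\end{equation}
This remains true for $n=M$, when every term vanishes, and for $m=-1$. The sums for
$\widehat V_{n-1,m}$ and $\widehat V_{n,m-1}$ have the same terms, except that the first
also contains the term $t=m$. That term is the right hand side of \eqref{eq:recursion}.

Now let $X=LTL^t$. By \eqref{eq:Gegenbauer} we have
$L_{m,k}=\frac{m!\,(2k+1)!}{2^k(k!)^2}\,g_{m+1,k}$, so that
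\begin{gather*}
\widehat X_{n,m}=\frac{(M-n)(M-m)}{(M-n)!\,(M-m)!}
\sum_{k=0}^N(2k+1)\,w_k\,g_{n+1,k}\,g_{m+1,k},\\
w_k=(M+k)!\,(M-k-1)!\,(1-x^2)^k.
\end{gather*}
Again this remains true for $n=M$ and for $m=-1$. So the left hand side of
\eqref{eq:recursion}, multiplied by $(M-n)!\,(M-m)!$, is
\begin{equation}\label{eq:sum}
\sum_{k=0}^N(2k+1)\,w_k\,
\bigl((M-m)\,g_{m+1,k}\,g_{n,k}-(M-n)\,g_{n+1,k}\,g_{m,k}\bigr).
\end{equation}
Apply Lemma \ref{lem:ladder} to $(M-m)g_{m+1,k}$ and to $(M-n)g_{n+1,k}$. The two terms
$x\,g_{n,k}\,g_{m,k}$ cancel, and the $k$-th summand becomes $S_k-S_{k+1}$, where
\[
S_k=(M+k)!\,(M-k)!\,(1-x^2)^k\,\bigl(g_{n,k}\,g_{m,k-1}-g_{m,k}\,g_{n,k-1}\bigr).
\]
We have $S_M=0$ because $g_{n,M}=g_{m,M}=0$. Hence \eqref{eq:sum} equals
\[
S_0=\frac{(M!)^2}{n!\,m!}\,\bigl(U_{n-1}\tau_m-U_{m-1}\tau_n\bigr)
=\frac{(M!)^2}{n!\,m!}\,U_{n-m-1}
\]
by the formula for $\sin(n\theta-m\theta)$. Dividing by $(M-n)!\,(M-m)!$ gives
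\eqref{eq:recursion}.
\end{proof}

This completes the proof of Theorem \ref{thm:LDU}.

\begin{rem}\label{rem:Bezout}
Put $x=\cos\theta$ and $f_\pm(y)=(1+ye^{\pm i\theta})^M$. Then \eqref{eq:recursion} and
the symmetry of $V$ give
\[
2i\sin\theta\sum_{n,m=0}^N\widehat V_{n,m}\,y^nz^m
=\frac{f_+(y)f_-(z)-f_-(y)f_+(z)}{y-z}.
\]
So $2i\sin\theta\,\widehat V$ is the B\'ezout matrix of $f_+$ and $f_-$. It is classical
that the Euclidean algorithm turns a Bezoutian into a Christoffel--Darboux sum, see
Lascoux and Pragacz \cite{LP}. Lemma \ref{lem:ladder} plays the part of the relation
between three consecutive remainders, which explains why \eqref{eq:sum} telescopes.
Characterising a matrix by a recursion such as \eqref{eq:recursion} is also a standard
idea, known as displacement structure \cite{KS}.
\end{rem}

\section{The orthogonal polynomials in terms of Gegenbauer and Racah polynomials}
\label{sec:Racah}

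Formula \eqref{eq:defL} defines $L_{p,j}$ for every $p\in\N$, and we put $L_{-1,j}=0$. We
use two standard facts, see \cite[\S4.7]{Szego}. The polynomials $C^{(j+1)}_r$,
$r\in\N$, are orthogonal on $[-1,1]$ for the weight $(1-x^2)^{j+\frac12}$, and they
satisfy
\[
2(r+j+1)\,x\,C^{(j+1)}_r=(r+1)\,C^{(j+1)}_{r+1}+(r+2j+1)\,C^{(j+1)}_{r-1}.
\]
In terms of $L$ this recurrence reads
\begin{equation}\label{eq:recL}
2(p+1)\,x\,L_{p,j}=\frac{(p+1-j)(p+2+j)}{p+1}\,L_{p+1,j}+p\,L_{p-1,j},\qquad p,j\in\N.
\end{equation}
For $n\in\N$ and $0\le j,k\le N$ consider the Racah polynomial
\[
r_{n,k}(j)=\rFs43{-j,\,j+1,\,-k,\,-N-n-1}{1,\,-k-n,\,-N}{1},
\]
where the summation index runs from $0$ to $k$.

\begin{thm}[{\cite[Thm.~6.2]{KPR2}}]\label{thm:Racah}
For $n\in\N$ and $0\le j,k\le N$ we have
\[
\bigl(P_nL\bigr)_{k,j}=\kappa_{n,k}\,\frac{(-N)_j}{(N+2)_j}\,r_{n,k}(j)\,L_{n+k,j},
\qquad
\kappa_{n,k}=\frac{n!\,(N+2)_n}{2^n\,(k+1)_n\,(N-k+1)_n}.
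\]
\end{thm}

The form stated in \cite{KPR2} is obtained by multiplying by $(-2)^{-n}$, putting
$x=1-2u$, and using the hypergeometric expression
\[
L(1-2u)_{p,j}=\binom pj\rFs21{j-p,\,p+j+2}{j+\frac32}{u},\qquad j\le p.
\]
From now on we abbreviate $p=n+k$ and $p'=n+N-k$. The proof of Theorem \ref{thm:Racah}
also yields the recurrence of \cite[Thm.~5.3]{KPR2}, here in the variable $x$.

\begin{cor}\label{cor:rec}
We have $xP_n=P_{n+1}+\mathcal B_nP_n+\mathcal C_nP_{n-1}$, where $\mathcal C_0=0$ and
the non-zero entries of the other coefficients are
\begin{gather*}
(\mathcal B_n)_{k,k-1}=\frac{k^2}{2p(p+1)},\qquad
(\mathcal B_n)_{k,k+1}=\frac{(N-k)^2}{2p'(p'+1)},\\
(\mathcal C_n)_{k,k}=\frac{n^2(N+n+1)^2}{4p(p+1)\,p'(p'+1)}.
\end{gather*}
\end{cor}

We need three identities for $r_{n,k}$. The first two are contiguous relations of a known
kind, cf.\ \cite{CMVZ}, \cite[App.~A]{OV}, and the third is a case of the
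Pfaff--Saalsch\"utz sum. Direct proofs are given in Appendix \ref{app:contiguous}. Here
and below, a term whose index $n$ or $k$ is out of range has coefficient zero and is
omitted.

\begin{lem}\label{lem:contiguous}
For $n\in\N$ and $0\le j,k\le N$ we have
\begin{multline}\label{eq:up}
(p'+1)\,\frac{(p+1-j)(p+2+j)}{p+1}\,r_{n,k}(j)\\
=(n+1)(N+n+2)\,r_{n+1,k}(j)+(k+1)(N-k)\,r_{n,k+1}(j).
\end{multline}
If $j<p$, then
\begin{equation}\label{eq:down}
(p'+1)\,p\,r_{n,k}(j)=n(N+n+1)\,r_{n-1,k}(j)+k(N-k+1)\,r_{n,k-1}(j).
\end{equation}
If $j\le k$, then $r_{0,k}(j)=(N+2)_j/(-N)_j$.
\end{lem}

It is noted in \cite[Rem.~6.3]{KPR2} that Theorem \ref{thm:Racah} can be inserted into
the three-term recurrence. We argue in the opposite direction: we derive a recurrence for
the explicit expression, and then prove orthogonality by a reflection. Related uses of
the recurrence and of the reflection occur in \cite[\S3]{KRZ}, where the recurrence for
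$P_n$ is taken as known.

\begin{proof}[Proof of Theorem \ref{thm:Racah} and Corollary \ref{cor:rec}]
Define the matrix $Q_n$ by
\[
(Q_nL)_{k,j}=\frac{(-N)_j}{(N+2)_j}\,r_{n,k}(j)\,L_{n+k,j},
\]
and let $q_{n,k}$ be the $k$-th row of $Q_n$. The last statement of Lemma
\ref{lem:contiguous} gives $Q_0=I$. Multiply \eqref{eq:recL} by
$(p'+1)\,r_{n,k}(j)\,(-N)_j/(N+2)_j$ and apply \eqref{eq:up} and \eqref{eq:down}. The
latter is only needed for $j<p$, since $L_{p-1,j}=0$ otherwise. Cancelling the invertible
matrix $L$ on the right, we find
\begin{multline}\label{eq:recQ}
2(p+1)(p'+1)\,x\,q_{n,k}=(n+1)(N+n+2)\,q_{n+1,k}+n(N+n+1)\,q_{n-1,k}\\
+(k+1)(N-k)\,q_{n,k+1}+k(N-k+1)\,q_{n,k-1}.
\end{multline}
By induction on $n$, the matrix $Q_n$ is a polynomial of degree $n$ whose leading
coefficient is diagonal with entries $1/\kappa_{n,k}$.

Let $J$ be the reflection $J_{k,m}=\delta_{k+m,N}$. The recurrence \eqref{eq:recQ} is
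invariant under $k\mapsto N-k$, and $Q_0=I$, so $JQ_nJ=Q_n$. We also have $JWJ=W$. Indeed,
the sum in \eqref{eq:Vhat} may be taken over all integers $t\le m$. Since $b_r=b_{M-r}$,
replacing $t$ by $t+N-n-m$ in the sum for $\widehat V_{N-m,N-n}$ gives the sum for
$\widehat V_{n,m}$.

Now consider the matrix
\[
G_n=\int_{-1}^1Q_nW\,dx=\int_{-1}^1(Q_nL)\,T\,L^t\,\sqrt{1-x^2}\,dx,
\]
where we have used Theorem \ref{thm:LDU}. Its $(k,m)$-entry is a linear combination of
the integrals $\int_{-1}^1L_{n+k,j}\,L_{m,j}\,(1-x^2)^{j+\frac12}\,dx$, which vanish
unless $m=n+k$. So for $n\ge1$ the matrix $G_n$ is strictly upper triangular. As
$G_n=JG_nJ$, it is also strictly lower triangular, and therefore $G_n=0$.

For $0\le s<n$, repeated use of \eqref{eq:recQ} writes $x^sQ_n$ as a combination of
$Q_{n-s},\dots,Q_{n+s}$ with constant matrix coefficients on the left. Hence
$\int_{-1}^1x^sQ_nW\,dx=0$. It follows that the $k$-th row of $P_n$ is
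$\kappa_{n,k}\,q_{n,k}$, which proves the theorem. The corollary follows by rewriting
\eqref{eq:recQ} in terms of these rows, using
\[
\frac{\kappa_{n+1,k}}{\kappa_{n,k}}=\frac{(n+1)(N+n+2)}{2(p+1)(p'+1)},\qquad
\frac{\kappa_{n,k+1}}{\kappa_{n,k}}=\frac{(k+1)\,p'}{(N-k)(p+1)}.\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:contiguous}}\label{app:contiguous}

Write $r_{n,k}(j)=\sum_i a_i(n,k)\,\phi_i$, where
\[
\phi_i=\frac{(-j)_i\,(j+1)_i}{(i!)^2},\qquad
a_i(n,k)=\frac{(-k)_i\,(-N-n-1)_i}{(-k-n)_i\,(-N)_i}\quad(0\le i\le k),
\]
and $a_i(n,k)=0$ for all other $i$. Put $a_i=a_i(n,k)$. We prove \eqref{eq:up} and
\eqref{eq:down} by comparing the coefficients of $\phi_i$. Since $\phi_i=0$ for $i>j$,
only $i\le j$ matters.

For \eqref{eq:up} we use
\[
(p+1-j)(p+2+j)\,\phi_i=(p+1-i)(p+2+i)\,\phi_i+(i+1)^2\phi_{i+1}.
\]
Put $u=k+1$ and $v=N+n+2$, so that $p'+1=v-u$ and $p+2=u+v-M$. We have to show that, for
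$0\le i\le\min(k+1,N)$,
\begin{multline}\label{eq:coeff}
(v-u)\bigl((u+v-M+i)(p+1-i)\,a_i+i^2a_{i-1}\bigr)\\
=(p+1)\bigl((v-M)\,v\,a_i(n+1,k)+(M-u)\,u\,a_i(n,k+1)\bigr).
\end{multline}
For $i\ge1$ put $e=a_{i-1}/(M-i)$. The definition of $a_i$ gives
\begin{gather*}
(p+1-i)\,a_i=e\,(u-i)(v-i),\\
(p+1)\,a_i(n+1,k)=e\,v\,(u-i),\qquad (p+1)\,a_i(n,k+1)=e\,u\,(v-i),
\end{gather*}
where the last formula is only needed for $k<N$. So \eqref{eq:coeff} reduces to
\begin{multline*}
(v-u)\bigl((u+v-M+i)(u-i)(v-i)+i^2(M-i)\bigr)\\
=(v-M)\,v^2(u-i)+(M-u)\,u^2(v-i).
\end{multline*}
This holds because both sides expand to
\[
(v-u)\Bigl(uv\,(u+v-M)-i\,\bigl(u^2+uv+v^2-M(u+v)\bigr)\Bigr).
\]
The same identity at $i=0$, multiplied by $(p+1)/(uv)$, is the case $i=0$ of
\eqref{eq:coeff}.

For \eqref{eq:down} we may assume $i\le k$ and $i<p$. The coefficient of $\phi_i$ on the
right hand side is then
\[
\frac{p\,a_i}{p-i}\,\bigl(n(N+n+1-i)+(k-i)(N-k+1)\bigr)=(p'+1)\,p\,a_i,
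\]
as required.

Finally, $a_i(0,k)=M/(M-i)$ for $0\le i\le k$. The rational function
$(z+1)_j/\bigl(z\,(1-z)_j\bigr)$ vanishes at infinity and has simple poles at
$z=0,\dots,j$. Its residue at $z=i$ is $(-1)^i(i+j)!/\bigl((i!)^2(j-i)!\bigr)=\phi_i$.
Evaluating its partial fraction expansion at $z=M$ gives, for $j\le k$,
\[
r_{0,k}(j)=M\sum_{i=0}^j\frac{\phi_i}{M-i}=\frac{(M+1)_j}{(1-M)_j}
=\frac{(N+2)_j}{(-N)_j}.
\]
This proves Lemma \ref{lem:contiguous}.

\end{document}
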